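\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathbf{e}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CX}{\mathcal{C}^\infty(X,\mathbb{C})}
\newcommand{\Hh}{\mathcal{H}^\hbar}
\newcommand{\Hc}{\check{\mathcal{H}}^\hbar}

\begin{document}

\title[Toeplitz Operators in Real Polarizations via Characters]
{A Short Proof of the Product Expansion for Toeplitz Operators in Real Polarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leung and Yau attached Toeplitz operators to a pair of transversal real
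polarizations on a symplectic torus, and proved that they represent a star
product to all orders in operator norm. We give a short proof with an explicit
constant. The states of the second polarization are constant along its leaves,
and this forces the Toeplitz operator of a character to be a unitary shift. The
theorem then reduces to Taylor's inequality for the exponential function.

Their theorems on Fourier-type transforms and on traces follow in a few lines.
The product expansion also extends to any integral symplectic torus with two
transversal invariant real polarizations having compact leaves.
\end{abstract}

\maketitle

\section{Introduction}

Quantization replaces functions on a symplectic manifold by operators. In the
basic example $T^*\R^n$, exponentials of linear functions become translations
and multiplications by phases. These operators are unitary and compose like the
functions up to a scalar, and expanding the scalar in $\hbar$ produces a star
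product.

On a compact K\"ahler manifold with prequantum line bundle $L$, one multiplies a
holomorphic section of $L^{\otimes k}$ by a function and projects the result
back to the holomorphic sections. Products of these Toeplitz operators are
governed by a star product as $\hbar=\frac1k\to0^+$ \cite{BMS,S}.

Leung and Yau \cite{LY} found a counterpart for real polarizations. Let
$X=T\times\check T$ be the product of an affine torus and its dual. A lattice
basis identifies both factors with $\R^n/\Z^n$, with coordinates $x$ and $y$ and
$\omega=\sum_i dy^i\wedge dx^i$. The $x$-directions and the $y$-directions form
polarizations $\mathcal P^T$ and $\mathcal P^{\check T}$, whose quantum Hilbert
spaces $\Hh$ and $\Hc$ consist of distributional sections. Pairing with $\Hc$
defines a projection onto $\Hh$, and hence Toeplitz operators $Q^\hbar_f$. The
main theorem of \cite{LY} compares their products with the truncations
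$\star_N$ of a star product $\star$. All these objects are defined below.

Throughout, $k$ is any positive integer, $\hbar=\frac1k$ outside formal power
series, and $\ee(u)=e^{2\pi\ii u}$. For $\xi=(p,q)\in\Z^n\times\Z^n$, let
$\chi_\xi(x,y)=\ee(p\cdot x+q\cdot y)$. The Fourier series
$f=\sum_\xi f_\xi\chi_\xi$ of a smooth function converges in $\CX$, and
\[
|f|_r:=\sum_\xi|\xi|^r|f_\xi|<\infty\qquad(r\ge1).
\]
We prove the main theorem in the following explicit form.

\begin{theorem}[cf.\ {\cite[Theorem 1.1]{LY}}]\label{thm1}
Let $f,g\in\CX$ and let $N\ge0$ be an integer. At every level $k$,
\[
\bigl\|Q^\hbar_f\circ Q^\hbar_g-Q^\hbar_{f\star_Ng}\bigr\|
\le\frac{(2\pi)^{N+1}}{(N+1)!}\,|f|_{N+1}\,|g|_{N+1}\,\hbar^{N+1}.
\]
\end{theorem}

Exchanging the polarizations gives operators $\check Q^\hbar_f$ on $\Hc$. The
second theorem of \cite{LY} relates the two quantizations through a transform
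$\mathcal F^{\mathrm{GQ}}$ of operators and the truncations
$\mathcal F^{\mathrm{DQ}}_N$ of a formal transform of functions.

\begin{theorem}[cf.\ {\cite[Theorem 1.2]{LY}}]\label{thm2}
Let $f\in\CX$ and let $N\ge0$ be an integer. At every level $k$,
\[
\bigl\|\mathcal F^{\mathrm{GQ}}(\check Q^\hbar_f)
-Q^\hbar_{\mathcal F^{\mathrm{DQ}}_Nf}\bigr\|
\le\frac{\pi^{N+1}}{(N+1)!}\,|f|_{2N+2}\,\hbar^{N+1}.
\]
\end{theorem}

The third concerns traces.

\begin{theorem}[cf.\ {\cite[Theorem 1.3]{LY}}]\label{thm3}
Let $f\in\CX$ and $r\ge1$. At every level $k$,
\[
\Bigl|\hbar^n\operatorname{tr}Q^\hbar_f-\int_Xfe^\omega\Bigr|\le|f|_r\,\hbar^r.
\]
The resulting expansion $\operatorname{Tr}(f)=\hbar^{-n}\int_Xfe^\omega$ is a
trace map: $\operatorname{Tr}(f\star g)=\operatorname{Tr}(g\star f)$.
\end{theorem}

The argument has a geometric step and a summation step. The geometric step,
Lemma \ref{key}, is the contribution of this note. Multiplying a basic state of
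$\Hh$ by a character gives a multiple of another basic state, except that it
sits on the wrong Bohr--Sommerfeld fibre. States of $\Hc$ do not depend on $y$,
so the projection cannot detect this displacement. Thus $Q^\hbar_{\chi_\xi}$
can be read off from the definition, and it is unitary. The summation step,
which is standard in Weyl quantization, is then the triangle inequality.

Section \ref{review} places the proof among earlier ones. Sections \ref{DQ} and
\ref{GQ} recall the star product and the quantum states, and Section \ref{BT}
proves the three theorems. Appendix \ref{app}, which these proofs do not use,
treats other tori.

\section{Review of Earlier Work on Quantized Tori}\label{review}

The proof in \cite{LY} first computes the matrix of $Q^\hbar_f$, for arbitrary
$f$, through the Weil--Brezin transform. It writes the matrix of the error using
multivariable Taylor remainders of fibrewise Fourier coefficients, and controls
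these by uniform decay lemmas. It then bounds the $\ell^1$ and $\ell^\infty$
operator norms separately and interpolates between them. None of these steps is
needed here. The same auxiliary norms are used in the toric sequel \cite{LY2}.
Wang and Yau \cite{WY} return to the operators on the torus and prove a
different estimate, for a single operator paired with test sections.

The closest precedent for our summation step is the composition formula for Weyl
quantization of the torus, as proved by Bouclet and De Bi\`evre
\cite[Proposition 2.1]{BD}. They sum the Weyl relations over Fourier modes and
expand the phase. The idea is older, see Rieffel \cite{R} for quantum tori, and
it is applied to Toeplitz operators on a vector space in \cite{HMR}. We claim no
novelty for it. In the Weyl setting characters are quantized to unitaries by
construction, whereas for operators defined by a projection this has to be
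proved. For K\"ahler polarizations on tori, Toeplitz operators of characters
have been found by computing their matrix coefficients between theta functions
\cite{A,GU}. Lemma \ref{key} is the real analogue of that result, and its proof
evaluates no integral.

The quantum Hilbert spaces are those of Baier, Mour\~ao and Nunes \cite{BMN}.
For real polarizations, the Blattner--Kostant--Sternberg (BKS) pairing and the
action of the finite Heisenberg group were studied earlier by Manoliu \cite{M}.
From \cite{LY} we use only definitions.

\section{Deformation Quantization on Symplectic Tori}\label{DQ}

Let $\operatorname{Mult}$ denote the pointwise product, and put
\[
\alpha=\frac1{2\pi\ii}\sum_{i=1}^n\partial_{y^i}\otimes\partial_{x^i},\qquad
C_j(f,g)=\frac1{j!}\operatorname{Mult}\bigl(\alpha^j(f\otimes g)\bigr),\qquad
\Delta=\frac{\ii}{2\pi}\sum_{i=1}^n\partial_{x^i}\partial_{y^i}.
\]
The star product is $f\star g=\sum_{j\ge0}\hbar^jC_j(f,g)$, and the formal
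transform is $\mathcal F^{\mathrm{DQ}}=e^{-\hbar\Delta}$. Keeping the terms of
degree at most $N$ in $\hbar$ gives $\star_N$ and $\mathcal F^{\mathrm{DQ}}_N$.

Write $\xi=(p,q)$ and $\xi'=(p',q')$. The operator $\alpha$ multiplies
$\chi_\xi\otimes\chi_{\xi'}$ by $2\pi\ii\,q\cdot p'$, and $-\Delta$ multiplies
$\chi_\xi$ by $2\pi\ii\,p\cdot q$. With
$\ee_N(u)=\sum_{j=0}^N(2\pi\ii u)^j/j!$, we therefore have
\begin{equation}\label{star}
\chi_\xi\star_N\chi_{\xi'}=\ee_N(\hbar q\cdot p')\,\chi_{\xi+\xi'},\qquad
\mathcal F^{\mathrm{DQ}}_N\chi_\xi=\ee_N(\hbar p\cdot q)\,\chi_\xi.
\end{equation}
Taylor's inequality for $\ee$ reads
\begin{equation}\label{taylor}
|\ee(u)-\ee_N(u)|\le\frac{|2\pi u|^{N+1}}{(N+1)!}\qquad(u\in\R).
\end{equation}

\section{Geometric Quantization on Symplectic Tori}\label{GQ}

\subsection{The quantum Hilbert spaces}
We multiply the quasi-periodic functions of \cite{BMN,LY} by
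$e^{k\pi\ii\,x\cdot y}$, which is a unitary change of trivialization.
Distributional sections of $L^{\otimes k}$ and the connection are then described
on $\R^{2n}$ by
\begin{equation}\label{gauge}
s(x+a,y+b)=\ee(kb\cdot x)\,s(x,y)\quad(a,b\in\Z^n),\qquad
\nabla=d-2\pi\ii\,k\,y\cdot dx.
\end{equation}
The space $\Hh$ consists of the solutions of $\nabla_{\partial_{x^i}}s=0$, and
$\Hc$ of the solutions of $\partial_{y^i}t=0$, for all $i$. In particular,
\emph{every $t\in\Hc$ is a periodic distribution in $x$ alone}.

For $m\in\Z^n$ with class $[m]\in\Z_k^n=\Z^n/k\Z^n$, set
\[
\sigma^m=\sum_{l\in[m]}\ee(l\cdot x)\,\delta(y-\hbar l),\qquad
\check\sigma^m=\sum_{l\in[m]}\ee(l\cdot x).
\]
These are bases of $\Hh$ and $\Hc$, indexed by $\Z_k^n$. Indeed, for a section
$\sum_ls_l(y)\ee(l\cdot x)$ the two systems of equations say
$(l-ky)s_l=0$ and $ds_l=0$ respectively, while \eqref{gauge} says
$s_{l+kb}(y+b)=s_l(y)$.

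The inner products are those for which these bases are orthonormal. They are the
BKS inner products of \cite[Section 4]{BMN}, which \cite{LY} adopts. The BKS map
is $B^\hbar\colon\check\sigma^m\mapsto\sigma^m$, and
$\mathcal F^{\mathrm{GQ}}(A)=B^\hbar A(B^\hbar)^{-1}$.

\subsection{The pairing}
For $f\in\CX$, $s\in\Hh$ and $t\in\Hc$, the pairing is
$\langle fs,t\rangle=\int_Xfs\bar t\,d^nx\,d^ny$. On $X$, the state $\sigma^m$
is supported on the single fibre $y=\hbar m$, near which it equals
$\ee(m\cdot x)\delta(y-\hbar m)$. Hence $f\sigma^m\bar t$ is a smooth function
times the tensor product $\bar t(x)\otimes\delta(y-\hbar m)$, and
\begin{equation}\label{pair}
\langle f\sigma^m,t\rangle
=\int_Tf(x,\hbar m)\,\ee(m\cdot x)\,\overline{t(x)}\,d^nx
\qquad\text{for every }m\in\Z^n.
\end{equation}
The integral denotes the value of the distribution $\bar t$ on a smooth
function. For $f=1$ it is the conjugate of the $m$th Fourier coefficient of $t$,
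so
\begin{equation}\label{dual}
\langle\sigma^m,\check\sigma^l\rangle=\delta_{[m],[l]}.
\end{equation}

\begin{remark*}
This agrees with the pairing of \cite{LY}. There the product of distributions is
H\"ormander's \cite[Section 8.2]{H}. That product is the limit obtained by
mollifying $t$, which is the tensor product above. The states specified in
\cite[(5.9), (5.10), (5.12)]{LY} are $2^{-n/4}\sigma^m\rho$ and
$2^{-n/4}k^{n/2}\check\sigma^m\check\rho$, where $\rho,\check\rho$ are constant
half-forms with $\langle\rho,\check\rho\rangle=2^{n/2}k^{-n/2}$. The three
constants have product $1$, so we omit them. (Formula (5.13) there describes
another basis of $\Hc$. It is (5.12) that gives the dual basis used to define
the Toeplitz operators.)
\end{remark*}

\section{Berezin--Toeplitz Quantization on Symplectic Tori}\label{BT}

\subsection{Toeplitz operators of characters}

\begin{definition}[{\cite[Section 6]{LY}}]\label{def}
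The Toeplitz operators of $f\in\CX$ on $\Hh$ and $\Hc$ are
\[
Q^\hbar_fs=\sum_{[l]\in\Z_k^n}\langle fs,\check\sigma^l\rangle\,\sigma^l,\qquad
\check Q^\hbar_ft=\sum_{[l]\in\Z_k^n}\langle ft,\sigma^l\rangle\,\check\sigma^l,
\]
where $\langle ft,s\rangle=\overline{\langle\bar fs,t\rangle}$.
\end{definition}

By \eqref{dual}, $Q^\hbar_fs$ is the unique state in $\Hh$ that has the same
pairing as $fs$ with every $t\in\Hc$. By \eqref{pair}, for each fixed $k$ both
operators depend continuously on $f\in\CX$. We abbreviate $Q^\hbar_{\chi_\xi}$
to $W_\xi$.

\begin{lemma}\label{key}
We have $W_\xi\sigma^m=\ee(\hbar q\cdot m)\,\sigma^{m+p}$. Consequently $W_\xi$
is unitary, and
\begin{equation}\label{weyl}
W_\xi W_{\xi'}=\ee(\hbar q\cdot p')\,W_{\xi+\xi'}.
\end{equation}
\end{lemma}

\begin{proof}
For any $t\in\Hc$, apply \eqref{pair} first at $m$ and then at $m+p$:
\[
\langle\chi_\xi\sigma^m,t\rangle
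=\ee(\hbar q\cdot m)\int_T\ee\bigl((m+p)\cdot x\bigr)\,\overline{t(x)}\,d^nx
=\ee(\hbar q\cdot m)\,\langle\sigma^{m+p},t\rangle.
\]
This proves the formula. So $W_\xi$ permutes an orthonormal basis up to phases,
and both sides of \eqref{weyl} send $\sigma^m$ to
$\ee\bigl(\hbar q'\cdot m+\hbar q\cdot(m+p')\bigr)\sigma^{m+p+p'}$.
\end{proof}

\subsection{Norm estimations}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $k$ and let $E(f,g)=Q^\hbar_f\circ Q^\hbar_g-Q^\hbar_{f\star_Ng}$. By
\eqref{weyl} and \eqref{star},
\begin{equation}\label{error}
E(\chi_\xi,\chi_{\xi'})=(\ee-\ee_N)(\hbar q\cdot p')\,W_{\xi+\xi'}.
\end{equation}
The map $E$ is bilinear and continuous on $\CX\times\CX$, so we may insert the
Fourier series of $f$ and $g$. Since $\|W_{\xi+\xi'}\|=1$, inequality
\eqref{taylor} gives
\[
\|E(f,g)\|
\le\sum_{\xi,\xi'}|f_\xi|\,|g_{\xi'}|\,
\frac{|2\pi\hbar\,q\cdot p'|^{N+1}}{(N+1)!}
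\le\frac{(2\pi\hbar)^{N+1}}{(N+1)!}\,|f|_{N+1}\,|g|_{N+1}.\qedhere
\]
\end{proof}

\begin{remark*}
Take $\xi=(0,q)$ and $\xi'=(q,0)$ with $q\ne0$ in \eqref{error}, and let
$k\to\infty$. This shows that both the power of $\hbar$ and the factor
$(2\pi)^{N+1}/(N+1)!$ in Theorem \ref{thm1} are optimal.
\end{remark*}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Definition \ref{def}, the matrix of $\check Q^\hbar_f$ is the conjugate
transpose of that of $Q^\hbar_{\bar f}$. Unitarity and \eqref{weyl} therefore
give
\[
\mathcal F^{\mathrm{GQ}}(\check Q^\hbar_{\chi_\xi})
=W_{-\xi}^*=W_{-\xi}^{-1}=\ee(\hbar p\cdot q)\,W_\xi.
\]
By \eqref{star} and continuity in $f$, the operator to be estimated is
$\sum_\xi f_\xi\,(\ee-\ee_N)(\hbar p\cdot q)\,W_\xi$. Now apply \eqref{taylor}
and $2|p\cdot q|\le|\xi|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemma \ref{key}, the diagonal of $W_\xi$ vanishes unless $p\in k\Z^n$, in
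which case its sum is $\sum_{[m]}\ee(\hbar q\cdot m)$. So
$\operatorname{tr}W_\xi$ equals $k^n$ for $\xi\in k\Z^{2n}$ and $0$ otherwise.
Since $f_0=\int_Xfe^\omega$,
\[
\Bigl|\hbar^n\operatorname{tr}Q^\hbar_f-\int_Xfe^\omega\Bigr|
=\Bigl|\sum_{\xi\in k\Z^{2n}\setminus\{0\}}f_\xi\Bigr|
\le\sum_{|\xi|\ge k}|f_\xi|\le|f|_r\,\hbar^r.
\]
Finally, $\int_XC_j(\chi_\xi,\chi_{\xi'})e^\omega$ vanishes unless $\xi'=-\xi$,
and then it equals $(-2\pi\ii\,p\cdot q)^j/j!$. It is thus symmetric in $\xi$
and $\xi'$. By bilinearity and continuity,
$\int_XC_j(f,g)e^\omega=\int_XC_j(g,f)e^\omega$ for all $f$, $g$ and $j$.
\end{proof}

\appendix
\section{General Symplectic Tori with Transversal Real Polarizations}\label{app}

Lemma \ref{key} has a form that needs no basis. Let $X=\R^{2n}/\Gamma$, where
$\Gamma$ is any lattice for which $\omega=\sum_idy^i\wedge dx^i$ is integral and
the leaves in the $x$-directions and in the $y$-directions are compact. Any two
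leaves of different types meet, possibly in several points. Let $L$ be any
prequantum line bundle.

Define $\Hh$ as the orthogonal sum, over the $x$-leaves, of the spaces of flat
sections of $L^{\otimes k}$ along the leaf, normed by pointwise length. The
invariant probability measure of each leaf turns these into distributional
sections. Define $\Hc$ likewise with the $y$-leaves. Both spaces are non-zero
and finite-dimensional. Indeed, holonomy maps the $n$-torus of leaves to the
$n$-torus of characters of the fundamental group of a leaf, and this map is a
finite covering because $\omega$ is non-degenerate.

By transversality, $s\bar t$ is a finite sum of point masses for $s\in\Hh$ and
$t\in\Hc$. As before, put $\langle fs,t\rangle=\int_Xfs\bar t$.

\begin{proposition}
The pairing between $\Hh$ and $\Hc$ is non-degenerate. The operators defined by
$\langle Q^\hbar_fs,t\rangle=\langle fs,t\rangle$ satisfy Theorem \ref{thm1},
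with Fourier series taken over the dual lattice $\Gamma^*$.
\end{proposition}

\begin{proof}
Let $\tau_v=\exp\nabla_v$ be parallel transport along a constant vector $v$. For
$\xi=(p,q)\in\Gamma^*$, put
\[
W_\xi=\tau_{(0,-\hbar p)}\circ\chi_\xi\circ\tau_{(\hbar q,0)}.
\]
On $\R^{2n}$, choose a unitary trivialization with
$\nabla=d-2\pi\ii\,k\,y\cdot dx$. Then
\[
(W_\xi s)(x,y)=\ee(p\cdot x)\,s(x+\hbar q,\,y-\hbar p).
\]
This formula gives \eqref{weyl} and shows that $W_\xi$ commutes with $\nabla$.
So $W_\xi$ is induced by an automorphism of the Hermitian bundle with connection
that covers a translation. It therefore acts unitarily on $\Hh$ and on $\Hc$,
and it preserves the pairing.

Now $\tau_{(\hbar q,0)}$ fixes every $s\in\Hh$, and $\tau_{(0,-\hbar p)}$ fixes
every $t\in\Hc$. Since parallel transport preserves the pairing,
\begin{equation}\label{slide}
\langle\chi_\xi s,t\rangle=\langle W_\xi s,t\rangle
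=\langle s,W_\xi^{-1}t\rangle.
\end{equation}
Suppose that $s$ pairs to zero with all of $\Hc$. By \eqref{slide}, every
Fourier coefficient of $s\bar t$ vanishes, so $s\bar t=0$ for every $t$. Take
$t\ne0$ supported on one $y$-leaf. This leaf meets every $x$-leaf, so $s=0$. The
same argument applies with $s$ and $t$ exchanged.

Thus $Q^\hbar_f$ is well defined and continuous in $f$, and \eqref{slide} says
that $Q^\hbar_{\chi_\xi}=W_\xi$. The proof of Theorem \ref{thm1} used only this
continuity, the unitarity of $W_\xi$, and \eqref{star}, \eqref{taylor} and
\eqref{weyl}. It applies unchanged.
\end{proof}

Up to phases, the $W_\xi$ are the finite Heisenberg operators considered in
\cite{M}. Their factorization above is a real version of anti-normal ordering,
which relates Toeplitz and Weyl operators on the Segal--Bargmann space
\cite{BC}.

\end{document}
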